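\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ir}{\mathrm{ir}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\COIR}{\textsc{Co-MaxIR}}
\newcommand{\COir}{\textsc{Co-MinMaxIR}}

\title{Irredundance in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The upper and lower irredundance numbers $\IR(G)$ and $\ir(G)$ are the largest and the smallest size of a maximal irredundant set of an $n$-vertex graph $G$. Brankovic et al.\ decide whether $\IR(G)\ge n-k$ in time $O^*(3.069^k)$, and they compute both numbers faster than $2^n$. Building on the recent refutation of the Exponential Time Hypothesis, we decide whether $\IR(G)\ge n-k$ in time $2^{o(k)}+n^{O(1)}$ and polynomial space. The lower number is harder, because maximality has to be verified. For every $\eps>0$ we approximate it within a factor of $1+\eps$ in time $O(2^{\eps n})$ on all graphs. In the same time we compute it exactly on graphs with $n^{1+o(1)}$ edges, and on graphs without a subgraph $K_{s,s}$ for some $s=o(\log n)$. Exact subexponential computation of $\ir(G)$ on all graphs remains open. We show that it would solve a case of \textsc{Set Cover} for which we know no subexponential algorithm.
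\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and let $I\subseteq V$. A \emph{private neighbor} of $x\in I$ is a vertex $v$, possibly $x$ itself, with $N[v]\cap I=\{x\}$. The set $I$ is \emph{irredundant} if each of its members has a private neighbor. The largest and the smallest size of an inclusion-maximal irredundant set are the upper irredundance number $\IR(G)$ and the lower irredundance number $\ir(G)$. They are the two ends of the domination chain $\ir(G)\le\gamma(G)\le\alpha(G)\le\IR(G)$, and both are NP-hard to compute; see~\cite{BBCF}.

The parameterized problems \COIR, \COir\ and \textsc{exact} \COir\ ask whether $\IR(G)\ge n-k$, $\ir(G)\le n-k$ and $\ir(G)=n-k$, respectively. Downey, Fellows and Raman~\cite{DFR} showed that \COIR\ is fixed-parameter tractable. Brankovic et al.~\cite{source} solved it in time $O^*(3.069^k)$, where $O^*$ suppresses polynomial factors, and solved \textsc{exact} \COir\ in time $O^*(3.841^k)$. They deduced running times of $O^*(1.96^n)$ for $\IR(G)$ and $O^*(1.99914^n)$ for $\ir(G)$. Cygan, Pilipczuk and Wojtaszczyk~\cite{CPW} independently went below $2^n$ for both numbers, and they note that $O(1.85^n)$ is possible for $\IR(G)$ with exponential space. The joint journal paper~\cite{journal} reaches $O^*(1.9369^n)$ for $\IR(G)$ in polynomial space.

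In October 2026, two preprints~\cite{Anthropic,OpenAI} refuted the Exponential Time Hypothesis (ETH); see~\cite{Ring} for the counting version. A problem benefits from this once it is reduced to constraint systems of linear size. Such reductions have been found for upper domination, see Chen, Jiang and Zhu~\cite{CJZ}, and for Hamiltonicity and \textsc{Set Cover} with sets of bounded size, see Koana, Kumabe and Nederlof~\cite{KKN}. For $\ir(G)$ there is a specific difficulty. Maximality requires that \emph{for every} vertex $w$ that would dominate something new, \emph{some} $x\in I$ has \emph{all} its private neighbors in $N[w]$. Written out, this condition involves quadratically many pairs $(w,x)$.

\paragraph{Our contribution.}
First, we solve \COIR\ in time $2^{O(k\sqrt{\log\log k}/\log^{1/4}k)}+n^{O(1)}$ and polynomial space (Theorem~\ref{thm:upper}). This replaces the exponential bound of~\cite{source} by a subexponential one. The proof is short: a kernel with $2k$ vertices and a width reduction lead to the new satisfiability algorithms. The closest earlier result is the one for upper domination in~\cite{CJZ}.

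Secondly, we compute $\ir(G)$ exactly in subexponential time if $G$ has $n^{1+o(1)}$ edges, or if $G$ has no subgraph $K_{s,s}$ for some $s=o(\log n)$ (Theorem~\ref{thm:exact}).

Thirdly, in every graph we find a maximal irredundant set of size at most $(1+\eps)\ir(G)$ in time $O(2^{\eps n})$ (Theorem~\ref{thm:approx}). The idea is to enforce only a sparse part of the maximality condition, chosen so that any set satisfying it becomes maximal after few additions.

Finally, we identify an obstacle to the statement one would most like, an exact $2^{o(n)}$ algorithm for $\ir(G)$ on all graphs. We do not prove that statement. We show that it implies a subexponential algorithm for a covering problem with sets of unbounded size (Theorem~\ref{thm:barrier}).

All our algorithms are deterministic. The refutation of ETH is used as a black box only for the explicit exponent and the space bound in Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}. For $\ir(G)$ we need a version that tolerates slightly superlinear instances, and we prove it in the appendix.

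\section{Preliminaries and a Linear Kernel}

Logarithms are binary, and $n$ is assumed to be large in terms of all constants. As in~\cite{source}, the members of a set $I$ are called \emph{kings} and their private neighbors \emph{gardens}. Unlike there, every private neighbor counts as a garden. Let $\pn(x,I)$ be the set of gardens of $x$, and let $R(I)=V\setminus N[I]$. A king $x$ \emph{blocks} a vertex $w$ if $\pn(x,I)\subseteq N[w]$. A vertex $w\notin I$ is \emph{addable} if $I\cup\{w\}$ is irredundant.

\begin{lemma}[cf.~\cite{CGHM}]\label{lem:max}
Let $I$ be irredundant. A vertex $w$ is addable if and only if $w\in N[R(I)]$ and no king blocks $w$. The set $I$ is maximal if and only if no vertex is addable. A vertex that is addable to an irredundant superset of $I$ is addable to $I$.
\end{lemma}
\begin{proof}
No vertex of $N[R(I)]$ is a king. For $w\notin I$, the gardens of $w$ in $I\cup\{w\}$ form the set $N[w]\cap R(I)$, and those of $x\in I$ form the set $\pn(x,I)\setminus N[w]$. This proves the first claim. The others hold because subsets of irredundant sets are irredundant.
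\end{proof}

The crown rule in the next proof is from~\cite{source}, where it gives $3k$ vertices. We find the crown by linear programming.

\begin{theorem}\label{thm:kernel}
\COIR\ has a kernel with at most $2k$ vertices.
\end{theorem}
\begin{proof}
Let $I$ be a maximum irredundant set, and fix a garden $g(x)$ for each king $x$. The sets $P_x=\{x,g(x)\}$ are pairwise disjoint. If $|P_x|=1$, then no neighbor of $x$ lies in any of them. Give weight $0$ to the vertices of the singletons, weight $1/2$ to the vertices of the pairs, and weight $1$ to all others. This is a fractional vertex cover of weight $n-\IR(G)$.

Compute a half-integral minimum fractional vertex cover~\cite{NT}, with classes $V_0,V_{1/2},V_1$. If its weight exceeds $k$, reject. The set $V_0$ is independent and has all its neighbors in $V_1$. By optimality and Hall's theorem, $V_1$ can be matched into $V_0$. We claim that $G'=G[V_{1/2}]$ satisfies
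\[
\IR(G)=|V_0|+\IR(G').
\]
For ``$\ge$'', add $V_0$ to an irredundant set of $G'$. For ``$\le$'', consider a set $P_x\not\subseteq V_{1/2}$. If it contains a vertex of $V_1$, charge $x$ to the matching partner of that vertex. Otherwise $P_x$ is a singleton in $V_0$, and we charge $x$ to itself. By the two properties of the sets $P_x$, no vertex of $V_0$ is charged twice. The remaining kings are irredundant in $G'$, which proves the claim.

Hence $(G',k-|V_1|)$ is an equivalent instance, and $|V_{1/2}|\le2(k-|V_1|)$.
\end{proof}

\section{A Simple Algorithm For The Upper Irredundance Number}

A \emph{system} consists of Boolean variables and constraints of two kinds. A \emph{table} is any predicate on at most three variables. A \emph{counter} states that a variable $z$ is true if and only if at least $j$ variables of a set $S$ are true, where $j\in\{1,2\}$ and $S$ may have any size. The \emph{size} of a system is its number of variables and constraints.

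For $0\le\ell\le n$ we define a system $\Sigma(G,\ell)$. For each vertex $v$, a variable $k_v$ says that $v$ is a king. Two counters determine whether $N[v]$ contains at least one king and whether it contains at least two. From these, tables determine $g_v$ (``$v$ is a garden'') and $r_v$ (``$v$ is undominated''). Two more counters determine
\[
h_v=\bigvee_{u\in N[v]}g_u\qquad\text{and}\qquad o_v=\bigvee_{u\in N[v]}r_u .
\]
We add the tables $k_v\Rightarrow h_v$. We enforce $\sum_vk_v=\ell$ by a binary tree of adders, which has $O(n)$ gates, with one variable and one table per gate. The system has size $O(n)$, and its solutions correspond to the irredundant sets of size $\ell$.

Counters are removed by a variant of Schuler's width reduction~\cite{Schuler}.

\begin{lemma}\label{lem:width}
Given a system of size $N$ and an integer $D\ge2$, one can generate $2^{O(N\log D/D)}$ constraint satisfaction instances on the same variables, each with $O(N)$ constraints of arity at most $D+1$, whose solutions together are exactly the solutions of the system. This takes polynomial space and polynomial time per instance.
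\end{lemma}
\begin{proof}
We branch while maintaining a partial assignment. Suppose that the set $S$ of some counter has more than $D$ unassigned variables, and let $T$ consist of $D$ of them. In the first branch, replace the counter by the constraint ``$z$ is true and at least two variables of $T$ are true''. In $D+1$ further branches, assign $T$ in each of the ways that make at most one variable true. Every solution follows one branch, and no new solutions arise.

If there is no such counter, substitute the assigned values, record them as unary constraints, and output the instance. A path of the search tree has at most $N$ steps of the first kind and at most $N/D$ of the second. So there are at most $\sum_{i\le N/D}\binom{2N}{i}(D+1)^i=2^{O(N\log D/D)}$ leaves.
\end{proof}

We use the refutation of ETH in the form given in~\cite[Theorem~2.2]{KKN}.

\begin{theorem}[\cite{Anthropic,OpenAI}]\label{thm:csp}
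Consider constraint satisfaction instances with $N$ Boolean variables in which each constraint has arity at most $N^{9/10}$ and can be evaluated in time $N^{O(1)}$, and in which the arities sum to $O(N)$. Satisfiability can be decided deterministically in time $2^{O(N/\sqrt{\log N})}$ and space $N^{O(1)}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
\COIR\ can be solved in time $2^{O(k\sqrt{\log\log k}/\log^{1/4}k)}+n^{O(1)}$ and polynomial space.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:kernel} we may assume $k\le n\le2k$. Apply Lemma~\ref{lem:width} to $\Sigma(G,n-k)$ with $D=\lceil\log^{1/4}k\cdot\sqrt{\log\log k}\,\rceil$. Pad each instance to $\Theta(kD)$ variables and apply Theorem~\ref{thm:csp}. The exponent of the total running time is $O(k\log D/D+kD/\sqrt{\log k})$.
\end{proof}

Trying all $k\le n$ gives the following.

\begin{corollary}\label{cor:upper}
$\IR(G)$ can be computed in time $2^{O(n\sqrt{\log\log n}/\log^{1/4}n)}$ and polynomial space.
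\end{corollary}

\section{Guided Search For The Lower Irredundance Number}

To express blocking, we extend systems by clauses. Fix a collection of nonempty sets of variables, called \emph{blocks}. A \emph{term} is a conjunction of literals from one block. A \emph{clause} is a disjunction of terms, at most one for each block. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:clauses}
For all $\eps>0$ and $c\ge1$ there is $\eta>0$ with the following property. Consider a system of size at most $cn$ together with at most $n$ clauses, such that
\begin{enumerate}
\item the blocks have size at most $n^\eta$ and total size at most $cn$, and
\item at most $n^{1+\eta}$ terms belong to blocks of size greater than $\eta\log n$.
\end{enumerate}
In time $O(2^{\eps n})$ one can find a common solution or report that none exists.
\end{lemma}

For a set $H\subseteq V$ of known kings and any $x\in V$, put
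\[
C_x=N[x]\setminus N[H\setminus\{x\}].
\]
If $H\subseteq I$ and $x\in I$, then $\pn(x,I)$ is the set of gardens in $C_x$. The sets $C_x$ with $x\in H$ are pairwise disjoint.

\begin{definition}
Fix $D$ and $\eta$. A \emph{guide} consists of sets $H,F,W\subseteq V$ and a list $\cL$ of at most $n^{1+\eta}$ pairs $(w,x)\in V\times H$, each with $|C_x|\le n^\eta$. An irredundant set $I$ \emph{follows} the guide if
\begin{itemize}
\item[(G1)] $H\subseteq I$, every $x\in I\setminus H$ has $|C_x|\le D$, and no vertex of $F$ is a garden;
\item[(G2)] every $w\in W\cap N[R(I)]$ is blocked by a king $x$ with $|C_x|\le\eta\log n$ or $(w,x)\in\cL$.
\end{itemize}
\end{definition}

By Lemma~\ref{lem:max}, no vertex of $W$ is addable to such a set.

\begin{lemma}\label{lem:guide}
For all $\eps>0$ and $D$ there is $\eta\in(0,1)$ such that, given a guide, in time $O^*(2^{\eps n})$ one can find a smallest set that follows it or report that none exists.
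\end{lemma}
\begin{proof}
For each $\ell$ take $\Sigma(G,\ell)$ and enforce (G1) by unary tables. Create the block $\{k_x\}\cup\{g_v:v\in C_x\}$ for every $x$ with $|C_x|\le D$ and for every $x\in H$ with $|C_x|\le n^\eta$. Also create the blocks $\{o_w\}$. The total size is at most $(D+3)n$. The term
\[
k_x\wedge\bigwedge_{v\in C_x\setminus N[w]}\neg g_v
\]
says that $x$ is a king that blocks $w$. For $w\in W$, form the clause consisting of $\neg o_w$ and these terms, for all $x$ that have a block and are allowed by (G2). Let $\eta$ be half the constant supplied by Lemma~\ref{lem:clauses}, which we may assume to be less than $1$. Blocks of size greater than $2\eta\log n$ carry only terms from $\cL$, so the lemma applies.
\end{proof}

\subsection*{Guessing A Guide}

Both algorithms below use the following setting. Given $\eps$, choose $\delta>0$ such that a set of at most $\delta n$ vertices can be encoded by $\eps n$ bits. Let $D=\lceil1/\delta\rceil$, and take $\eta$ from Lemma~\ref{lem:guide}.

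For the analysis, fix a maximal irredundant set $I^*$ of size $\ir(G)$, and put $Q_x=\pn(x,I^*)$. We will construct a guide that $I^*$ follows and that can be recovered in polynomial time from $G$ and at most $3\eps n$ bits. The algorithm tries all bit strings of this length. For each one that describes a guide, it applies Lemma~\ref{lem:guide} and extends the result to a maximal irredundant set. It returns the smallest set found. This takes time $O^*(2^{4\eps n})$, and we rescale $\eps$ at the end. Only the correct guess has to be analyzed.

The descriptions consist of a few greedily chosen vertices, as in the fingerprint method of Kleitman and Winston~\cite{KW}. Start with $H=\emptyset$. While some $x\in I^*$ has $|N[x]\setminus N[H]|>D$, add $x$ to $H$. In the end $|H|\le\delta n$, so $H$ costs $\eps n$ bits, and $|C_x|\le D\le\eta\log n$ for all $x\in I^*\setminus H$. Call $x\in H$ \emph{big} if $|C_x|>\eta\log n$. There are at most $n/(\eta\log n)$ big kings.

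Initially $F=\emptyset$, $W=V$ and $\cL=\emptyset$. We will add to $F$ only vertices of $C_x\setminus Q_x$ with $x\in H$, so $I^*$ will satisfy (G1). By Lemma~\ref{lem:max}, it will satisfy (G2) provided that
\begin{equation}\label{eq:star}
(w,x)\in\cL\quad\text{whenever $w\in W$, $x$ is big, and $Q_x\subseteq N[w]$.}
\end{equation}
To \emph{confine} $x\in H$ to a set $Q\supseteq Q_x$ means to add $C_x\setminus Q$ to $F$ and to delete from $W$ all $w$ with $C_x\cap Q\subseteq N[w]$. In every set that follows the guide, $x$ blocks the deleted vertices. To \emph{settle} $x$ means to confine it to $Q_x$.

\begin{theorem}\label{thm:exact}
For every $\eps>0$ there is $\sigma>0$ such that $\ir(G)$ can be computed in time $O(2^{\eps n})$ if
\begin{itemize}
\item[(a)] $G$ has at most $n^{1+\sigma}$ edges, or
\item[(b)] $G$ has no subgraph $K_{s,s}$, where $s=\lfloor\sigma\log n\rfloor$.
\end{itemize}
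\end{theorem}
\begin{proof}
Let $\sigma=\min\{\eta/4,\delta\eta\}$. We delete vertices from $W$ only by confining kings. Hence every set that follows the guide is maximal, and it suffices to establish~\eqref{eq:star}.

(a) Call $w$ \emph{busy} if $|N[w]|>n^{\eta/2}$. There are $O(n^{1-\eta/4})$ busy vertices. For each busy $w$ that is blocked in $I^*$ by a king of $H$, confine one such king to $N[w]$. Next, settle every $x\in H$ with $|C_x|>n^\eta$ and $|Q_x|\le n^{\eta/2}$. These sets $Q_x$ have at most $n^{1-\eta/2}$ vertices in total, so both steps cost $o(n)$ bits.

Let $\cL$ consist of all pairs $(w,x)$ with $x\in H$, $|C_x|\le n^\eta$ and $N[w]\cap C_x\ne\emptyset$. The sets $C_x$ are disjoint, so $|\cL|\le n+2|E|\le n^{1+\eta}$. Let $w,x$ be as in~\eqref{eq:star}. As $w$ is still in $W$, it is not busy and $x$ was not settled. Thus $|Q_x|\le n^{\eta/2}$, hence $|C_x|\le n^\eta$, and so $(w,x)\in\cL$.

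(b) For each big $x$ choose $T_x\subseteq Q_x$ of size $\min\{s,|Q_x|\}$. The union $T$ of these sets has at most $\delta n$ vertices and $T_x=T\cap C_x$, so they cost $\eps n$ bits. If $|T_x|<s$, then $T_x=Q_x$ and we settle $x$. Otherwise fewer than $2s$ vertices $w$ satisfy $T_x\subseteq N[w]$, since $s$ such vertices outside $T_x$ would give a $K_{s,s}$. If $|C_x|\le n^\eta$, put all these pairs $(w,x)$ into $\cL$. If $|C_x|>n^\eta$, confine $x$ to $N[w]$ for each $w$ that it blocks in $I^*$. The last step involves at most $2sn^{1-\eta}$ pairs and costs $o(n)$ bits. Now $|\cL|\le2sn$, and~\eqref{eq:star} holds.
\end{proof}

\begin{corollary}
For fixed $s$ and $\eps>0$, \COir\ and \textsc{exact} \COir\ can be solved in time $O(2^{\eps k})+n^{O(1)}$ on graphs without a subgraph $K_{s,s}$.
\end{corollary}
\begin{proof}
As in~\cite{source}, delete the isolated vertices. This preserves $n-\ir(G)$, and afterwards $\ir(G)\le\gamma(G)\le n/2$. So both questions are trivial unless $n\le2k$.
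\end{proof}

\subsection*{Arbitrary Graphs}

In general we cannot afford to list all the relevant pairs. We will therefore delete from $W$ some vertices that the computed set need not block, and repair the set afterwards.

\begin{theorem}\label{thm:approx}
For every $\eps>0$, a maximal irredundant set of size at most $(1+\eps)\ir(G)$ can be found in any graph $G$ in time $O(2^{\eps n})$.
\end{theorem}
\begin{proof}
First test all sets of at most $\delta n$ vertices. We may then assume $\ir(G)>\delta n$. Put $\theta=\eps\delta/4$. It suffices to find a maximal irredundant set of size at most $\ir(G)+3\theta n+o(n)$.

Let $M=n^{\eta/10}$. A big king $x$ is \emph{large} if $|C_x|>M$, and \emph{medium} otherwise. There are at most $n/M$ large kings.

\medskip\noindent\emph{Large kings.}
We process the large kings in a fixed order and define disjoint sets $A_x$. Initially $A_x$ consists of all vertices that lie in none of the earlier sets. While some $p\in Q_x$ satisfies $|A_x\setminus N[p]|>\theta|A_x|$, replace $A_x$ by $A_x\cap N[p]$. There are $O(\log n)$ replacements per king, so all the sets $A_x$ together cost $O(n\log^2n/M)=o(n)$ bits. A vertex that $x$ blocks in $I^*$ is never lost in a replacement, so it lies in $A_x$ or in an earlier set.

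Delete all the final sets $A_x$ from $W$. Add to $F$ every $p\in C_x$ with $|A_x\setminus N[p]|>\theta|A_x|$. By the stopping rule, no such $p$ lies in $Q_x$.

\medskip\noindent\emph{Medium kings.}
A \emph{remainder} of a set $U\subseteq V$ is a set $B=U\setminus N[S]$ with $S\subseteq V$, $|S|\le n/M^5$ and $|B|\ge\theta n$. A medium king $x$ is \emph{strong} for $B$ if $|N[p]\cap B|>M^5$ for every $p\in Q_x$.

Start with $U=V$. While $U$ has a remainder $B$ with at most $n/M^2$ strong kings, perform the following round.
\begin{enumerate}
\item Settle the kings that are strong for $B$.
\item For every other medium king $x$, choose $p\in Q_x$ with $|N[p]\cap B|\le M^5$, and add to $\cL$ all pairs $(w,x)$ with $w\in N[p]\cap B$.
\item Replace $U$ by $U\setminus B$.
\end{enumerate}
There are at most $1/\theta$ rounds, so $|\cL|\le nM^5/\theta\le n^{1+\eta}$. Each round costs $o(n)$ bits. Indeed, $B$ is described by $S$, and a settled king costs $O(M)$ bits. The vertices chosen in step~2 form a set of size at most $n/(\eta\log n)$, and each of them determines its king.

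From now on, $U$ denotes the final set. It has at most $(n+1)^{n/M^5}$ remainders, and each has more than $n/M^2$ strong kings. By random sampling and a union bound, there is a set $X$ of $O(n\log n/M^3)$ medium kings that contains a strong king for every remainder of $U$. Settle the kings of $X$, which costs $o(n)$ bits, and delete $U$ from $W$. This completes the guide.

Let $w,x$ be as in~\eqref{eq:star}. Then $x$ is not large, since $w$ lies in none of the sets $A_{x'}$. As $w\notin U$, it lies in the set $B$ of some round. As $w\in W$, the king $x$ was not settled. So step~2 of that round put $(w,x)$ into $\cL$. Hence $I^*$ follows the guide, and Lemma~\ref{lem:guide} returns a set $I$ with $|I|\le\ir(G)$.

\medskip\noindent\emph{Repair.}
As long as possible, add to the current set an addable vertex $w$ such that $N[w]$ contains at least half of the current gardens of some large king, or at least one current garden of some king in $X$. Kings only lose gardens, and they never lose their last one. So there are at most $(n/M)\log n+|X|M=o(n)$ additions. Let $I'$ be the result.

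We claim that at most $3\theta n$ vertices are addable to $I'$. Such a vertex is addable to $I$, so it neither lies in $W$ nor was deleted by settling a king. It therefore lies in $U$ or in some $A_x$.

Let $x$ be large and $P=\pn(x,I')$. The set $P$ is nonempty and avoids $F$, so each $p\in P$ has $|A_x\setminus N[p]|\le\theta|A_x|$. Each addable $w$ has $|P\setminus N[w]|>|P|/2$. Counting the pairs $(p,w)\in P\times A_x$ with $p\notin N[w]$ shows that at most $2\theta|A_x|$ vertices of $A_x$ are addable. These numbers sum to at most $2\theta n$.

For each $x\in X$ choose $p_x\in\pn(x,I')$. Since $x$ is settled, $p_x\in Q_x$. No addable vertex lies in $N[p_x]$. Start with $S=\emptyset$, and add a vertex $p_x$ to $S$ as long as one of them has more than $M^5$ vertices of $U\setminus N[S]$ in its closed neighborhood. In the end $|S|\le n/M^5$, and no king of $X$ is strong for $U\setminus N[S]$. By the choice of $X$ this set is not a remainder, so it has fewer than $\theta n$ vertices. It contains all addable vertices of $U$, which proves the claim.

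Finally, extend $I'$ greedily to a maximal irredundant set. By Lemma~\ref{lem:max}, this adds at most $3\theta n$ vertices.
\end{proof}

\section{An Obstacle To Exact Computation}

An instance of \textsc{Disjoint Choice Cover} consists of a set $U$ of $n$ elements and $h\le n/\log n$ nonempty families. Each family consists of pairwise disjoint nonempty subsets of $U$. The question is whether $U$ can be covered by choosing one set from each family.

\begin{theorem}\label{thm:barrier}
From an instance of \textsc{Disjoint Choice Cover} whose sets have total size $M$, one can compute in polynomial time a number $\ell$ and a graph $G$ with $O(n)$ vertices and $O((n+M)\log n)$ edges, such that a cover exists if and only if $\ir(G)\le\ell$.
\end{theorem}
\begin{proof}
Let $b=\lceil\log n\rceil$ and $\ell=h(b+3)$. Pad each family with empty sets, and index its members as $S_o$ with $o\in\{0,1\}^b$. The graph contains $U$ as an independent set, and the following parts for each family.
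\begin{itemize}
\item A \emph{core} with nine vertices: a path $a_1p_1y_1y_2p_2a_2$, a vertex $m$ adjacent to $y_1$ and $y_2$, and vertices $x,m'$ that form a triangle with $y_1$.
\item For $1\le j\le b$, a \emph{switch}: a triangle $q_ju_{j,0}u_{j,1}$ and a leaf $e_j$ attached to $q_j$. Both $u_{j,0}$ and $u_{j,1}$ are adjacent to $x$.
\item Vertices $c_{j,\beta}$ for $1\le j\le b$ and $\beta\in\{0,1\}$, which form a clique together with $x$. The vertex $u_{j,\beta}$ is adjacent to $c_{j,1-\beta}$. Each $w\in S_o$ is adjacent to $c_{1,o_1},\dots,c_{b,o_b}$.
\end{itemize}
There are $n+h(9+6b)$ vertices and $O(hb^2+bM)$ edges.

Given a cover, take $y_1,y_2,x,u_{1,o_1},\dots,u_{b,o_b}$ in each family, where $S_o$ is the chosen set. The only garden of $y_i$ is $p_i$, the only garden of $u_{j,o_j}$ is $q_j$, and the gardens of $x$ are the vertices $c_{j,o_j}$. The undominated vertices are the $a_i$, the $e_j$ and the elements of $U$. Now $y_i$ blocks $a_i$ and $p_i$, and $u_{j,o_j}$ blocks $e_j$ and $q_j$. The king $x$ blocks all $c_{j,\beta}$ and all of $S_o$. By Lemma~\ref{lem:max}, we have a maximal irredundant set of size $\ell$.

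Conversely, let $I$ be maximal irredundant with $|I|\le\ell$. Every undominated vertex is blocked, so every vertex is within distance two of a king. Hence each switch contains a king, and so does each set $\{a_i,p_i,y_i\}$.

Suppose that some core has only two kings. If $y_1$ were a king, then $a_1$ would be undominated and only $y_1$ could block it. But $m'$ would be a garden of $y_1$, so this is impossible. The same argument with $a_2$ and $m$ now shows that $y_2$ is not a king. Then $m$ is undominated, and only $p_1$ or $p_2$ could block it. But a king $p_i$ has the garden $a_i$, a contradiction. So every core has at least three kings.

It follows that each switch has exactly one king, and that all kings lie in cores and switches. Each $w\in U$ is therefore undominated, and so it is blocked. A king $u_{j,\beta}$ has the garden $q_j$, so the blocking king is the vertex $x$ of some family. For each $j$, at least one of $c_{j,0},c_{j,1}$ is a garden of $x$. The sets of the family are disjoint, so $w$ lies in exactly one of them, say $S_o$, and $\pn(x,I)=\{c_{1,o_1},\dots,c_{b,o_b}\}$. Thus $o$ depends only on the family and not on $w$. These sets $S_o$ cover $U$.
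\end{proof}

\begin{corollary}
If $\ir(G)$ can be computed in time $2^{o(n)}$ on all graphs, then \textsc{Set Cover} can be solved in time $2^{o(n)}$ on instances with $n$ elements in which each set meets at most $n/\log^2n$ others and at most $n/\log n$ sets may be chosen.
\end{corollary}
\begin{proof}
Greedily partition the sets into at most $1+n/\log^2n$ classes of pairwise disjoint sets. Guess how many sets the cover takes from each class, which gives $2^{O(n/\log n)}$ possibilities. Use that many copies of each class as the families.
\end{proof}

We know of no subexponential algorithm for either covering problem. For \textsc{Disjoint Choice Cover} we know none even if $M\le n^{1+\sigma}$ for a fixed $\sigma>0$. Such an algorithm would be a consequence of any subexponential algorithm for $\ir(G)$ on graphs with at most $n^{1+2\sigma}$ edges.

\section{Conclusions}

The upper irredundance number can be computed in time subexponential in $n$, and even in the dual parameter $k$. For the lower irredundance number, subexponential time suffices for an approximation scheme on all graphs, and for exact computation on graphs that are nearly sparse or exclude bicliques of sublogarithmic size.

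Whether $\ir(G)$ can be computed exactly in time $2^{o(n)}$ on all graphs remains open. By Theorem~\ref{thm:barrier}, a necessary first step is \textsc{Disjoint Choice Cover} with $n^{\sigma}$ sets of logarithmic size in each family.

\section{Appendix}

We derive Lemma~\ref{lem:clauses} from the following statement about exact covers.

\begin{theorem}\label{thm:cover}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $Y$ be a set of at most $N$ elements. Let at most $N$ families $\cF_u$ of subsets of $Y$ be given, where each union $Y_u=\bigcup\cF_u$ has at most $N^\eta$ elements. The number of ways to partition $Y$ by choosing one set from each family can be computed in time $O(2^{\eps N})$.
\end{theorem}

If each element belongs to a bounded number of the sets $Y_u$, this is a constraint problem of linear total arity, of the kind treated in~\cite{Anthropic,OpenAI,Ring}. We need the case in which $\sum_u|Y_u|$ is polynomially larger than $N$, so we give a full proof. We claim no priority for the method. It combines the low-degree approximation of parity used by Alman and Williams~\cite{AW} with an expansion in few linear forms, as in Barvinok's algorithm for permanents of low rank~\cite{Barvinok}.

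\subsection*{Placing The Instance On A Cube}

Let $t=\lfloor(\log N)/10\rfloor$ and $K=2^t$. We use the Hamming distance on $\mathbb F_2^t$, and one variable $y_e$ for each $e\in Y$. All polynomials have rational coefficients.

\begin{lemma}\label{lem:place}
Let $0<\gamma<1$ and $\eta=\gamma^2/60$. Given the sets $Y_u$, one can compute in polynomial time positions $\pos(e),\pos(u)\in\mathbb F_2^t$ and linear forms $\lambda_1,\dots,\lambda_\rho$ in $y$, where $\rho=O(N^{1-\eta})$, such that the following hold.
\begin{enumerate}
\item Each point is the position of at most $2N/K$ elements.
\item For each $u$ and $e\in Y_u$ we obtain an identity $y_e=s_{u,e}(y)+\sum_jc_{u,e,j}\lambda_j(y)$, where the linear form $s_{u,e}$ involves only elements within distance $\gamma t$ of $\pos(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
At most $N^{1-\eta}$ elements $e$ lie in more than $N^{2\eta}$ of the sets $Y_u$. For these, include $y_e$ among the forms $\lambda_j$. An \emph{incidence} is a pair $(e,u)$ with $e\in Y_u$ for any other element $e$.

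Spread the elements evenly over the cube. Choose the positions $\pos(u)$ uniformly and pairwise independently. For points $v,v'$, the number of incidences with $\pos(e)=v$ and $\pos(u)=v'$ has mean at most $\mu=2N^{1+2\eta}/K^2$ and variance at most $N^\eta\mu$. By Chebyshev's inequality, the probability that one of these $K^2$ numbers exceeds $2\mu$ is at most $K^2N^\eta/\mu<1$. We find a placement in which none does by searching a pairwise independent sample space of polynomial size.

For each $a\in\mathbb F_2^t$, split the incidences with $\pos(u)=\pos(e)+a$ into at most $2\mu$ \emph{bundles}, so that the points $\pos(e)$ within a bundle are distinct. Fix a bundle. Put $\xi_v=y_e$ if it contains an incidence $(e,u)$ with $\pos(e)=v$, and $\xi_v=0$ otherwise. Let
\[
\hat\xi_z=\sum_v(-1)^{z\cdot v}\xi_v,\qquad\text{so that}\qquad \xi_v=K^{-1}\sum_z(-1)^{z\cdot v}\hat\xi_z .
\]
Let $\omega(z)$ count the coordinates $i$ with $a_i=z_i=1$. Call $z$ \emph{typical} if $|\omega(z)-|a|/2|\le\gamma t/2$. By Hoeffding's inequality, at most $2K\exp(-\gamma^2t/2)$ points are not typical. For these, include $\hat\xi_z$ among the forms $\lambda_j$.

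By interpolation there is a polynomial $p$ of degree at most $\gamma t$ with $p(\omega(z))=(-1)^{\omega(z)}=(-1)^{z\cdot a}$ for all typical $z$. Since $\omega(z)=\sum_{i:a_i=1}(1-(-1)^{z_i})/2$, we can write $p(\omega(z))=\sum_{|a'|\le\gamma t}d_{a'}(-1)^{z\cdot a'}$ for all $z$. Then
\[
\xi_v-\sum_{|a'|\le\gamma t}d_{a'}\xi_{v+a+a'}
=K^{-1}\sum_z(-1)^{z\cdot(v+a)}\bigl((-1)^{z\cdot a}-p(\omega(z))\bigr)\hat\xi_z .
\]
Typical points contribute nothing to the right side. For an incidence $(e,u)$ of the bundle and $v=\pos(e)$, we have $v+a=\pos(u)$, so this is the required identity.

There are at most $2\mu K$ bundles. They contribute at most $4\mu K^2\exp(-\gamma^2t/2)=O(N^{1+2\eta-\gamma^2/20})=O(N^{1-\eta})$ forms.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:cover}}

Fix an integer $r$ and a number $\gamma<1/(2r)$, to be chosen at the end, and apply Lemma~\ref{lem:place}. Write $y^S=\prod_{e\in S}y_e$ and $f_u=\sum_{S\in\cF_u}y^S$. We want the coefficient $Z$ of $y^Y$ in $\prod_uf_u$.

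Introduce variables $z_1,\dots,z_\rho$ and $\tau_1,\dots,\tau_t$. Obtain $g_u(y,z,\tau)$ from $f_u$ in two steps. First replace each $y_e$ by $s_{u,e}(y)+\sum_jc_{u,e,j}z_j$. Then multiply each variable $y_{e'}$ by the product of all $\tau_i$ such that $\pos(e')$ and $\pos(u)$ differ in coordinate $i$. We have $g_u(y,\lambda(y),\mathbf 1)=f_u$. Hence $Z=\sum_\kappa Z_\kappa$, where $Z_\kappa$ is the coefficient of $y^Y\tau^\kappa$ in $\prod_ug_u(y,\lambda(y),\tau)$.

Each $y$-variable in $g_u$ carries at most $\gamma t$ of the $\tau_i$. So we need only the vectors $\kappa\in\{0,\dots,N\}^t$ with $\sum_i\kappa_i\le\gamma tN$, of which there are $2^{o(N)}$. Fix one, and choose the $r$ coordinates with the smallest $\kappa_i$. These $\kappa_i$ sum to at most $r\gamma N$. The chosen coordinates divide the cube into $m=2^r$ subcubes $A$. Let $Y^A$ be the set of elements placed in $A$, so that $|Y^A|\le2N/m$, and put
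\[
G_A=\prod_{u:\,\pos(u)\in A}g_u .
\]
A variable $y_e$ with $e\notin Y^A$ is \emph{foreign} to $A$. Each foreign variable in a monomial of $G_A$ carries one of the $r$ chosen $\tau_i$. Therefore any product of monomials, one from each $G_A$, that contributes to $Z_\kappa$ has at most $r\gamma N$ foreign variables in total.

Call a monomial of $G_A$ \emph{admissible} if it is squarefree in $y$, has at most $r\gamma N$ foreign variables, and has degree at most $N$ in $z$. Only such monomials matter. With $\mathrm H$ denoting binary entropy, their number is at most
\[
2^{2N/m}\cdot2^{\mathrm H(r\gamma)N}\cdot(N+1)^{\rho+t}=2^{(2/m+\mathrm H(r\gamma)+o(1))N}.
\]
Multiples of inadmissible monomials are inadmissible. Each $g_u$ is a sum of at most $2^{N^\eta}$ products of at most $N^\eta$ explicit factors of polynomial size. So we can compute the admissible part of $G_A$ by multiplying in one $g_u$ at a time and discarding the rest. This takes $2^{o(N)}$ times the bound above.

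Write $\lambda_j=\sum_A\lambda_{j,A}$, where $\lambda_{j,A}$ involves only elements of $Y^A$. Enumerate all choices of
\begin{itemize}
\item pairwise disjoint sets $X_A\subseteq Y\setminus Y^A$ whose union $X$ has at most $r\gamma N$ elements, and
\item vectors $\alpha_A,\beta_A\in\mathbb Z_{\ge0}^\rho$ with $\sum_A\alpha_A=\sum_A\beta_A=:\alpha$ and $\sum_j\alpha_j\le N$.
\end{itemize}
There are at most $2^{\mathrm H(r\gamma)N}m^{r\gamma N}(N+1)^{2m\rho}=2^{(\mathrm H(r\gamma)+r^2\gamma+o(1))N}$ choices.

Regard $G_A$ as a polynomial in $z$ and the foreign variables, and let $P_A$ be its coefficient at $y^{X_A}z^{\alpha_A}$. Let $h_A(\tau)$ be the coefficient of $y^{Y^A\setminus X}$ in $P_A\prod_j\lambda_{j,A}^{\beta_{A,j}}$. This product involves only $\tau$ and the variables of $Y^A$. So $h_A$ can be computed from the admissible part of $G_A$ in time $2^{O(N/m)+o(N)}$. Expanding each $\lambda_j^{\alpha_j}$ by the multinomial theorem shows that $Z_\kappa$ is the coefficient of $\tau^\kappa$ in
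\[
\sum_{\text{choices}}\ \prod_j\frac{\alpha_j!}{\prod_A\beta_{A,j}!}\ \prod_Ah_A(\tau).
\]

The coefficients in Lemma~\ref{lem:place} have a common denominator of polynomial bit length, and all degrees are polynomial. Hence all numbers have polynomial bit length. The total time is $2^{O(2^{-r}+\mathrm H(r\gamma)+r^2\gamma)N+o(N)}$. Choose first $r$ large and then $\gamma$ small. \qed

\subsection*{Proof of Lemma~\ref{lem:clauses}}

It suffices to decide satisfiability, since a solution can then be found by fixing the variables one at a time.

\medskip\noindent\emph{Shortening the clauses.}
Call a block and its terms \emph{small} if the block has at most $\eta\log n$ variables. A \emph{state} is a small block together with an assignment to it. There are at most $cn^{1+\eta}$ states. We branch while maintaining a set of excluded states, and we always delete the small terms that hold only in excluded states.

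Suppose that a clause has more than $T=\lceil n^{2\eta}\rceil$ small terms, and select $T$ of them. In the first branch, delete its other small terms. In the second, exclude every state that satisfies a selected term. Clauses only lose terms, so no new solutions arise. A given solution survives if it takes the first branch when it satisfies a selected term, and the second otherwise.

The second branch excludes at least $T$ new states, because the selected terms belong to different blocks. So a path has at most $n$ steps of the first kind and at most $cn^{1-\eta}$ of the second. There are therefore $2^{o(n)}$ leaves, each with at most $3n^{1+2\eta}$ terms in total.

\medskip\noindent\emph{Removing the counters.}
Apply Lemma~\ref{lem:width} to the system, with a constant $D$ so large that at most $2^{\eps n/3}$ instances arise. Each has $O(n)$ constraints of bounded arity.

\medskip\noindent\emph{Passing to exact cover.}
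Split the terms of each block into as few groups of at most $\lceil n^{3\eta}\rceil$ terms as possible. Apart from one group per block, there are at most $3n^{1-\eta}$ groups. Call each constraint and each group a \emph{node}. The scope of a constraint is its set of variables, and the scope of a group is its block. The scopes of the groups have total size at most $(c+3)n$.

For each variable, list the nodes $1,\dots,q$ whose scope contains it, and create elements $e_1,\dots,e_q$, where $e_0=e_q$. Node $i$ takes $e_i$ if it assigns true to the variable, and $e_{i-1}$ if it assigns false. Each of these elements is taken exactly once if and only if all $q$ nodes agree. Also create one element for each clause.

The family of a constraint consists of the sets taken under its satisfying assignments. The family of a group consists of the sets taken under any assignment to its block, each extended by any set of elements of clauses whose term in this group is true under that assignment. A partition exists if and only if the constraints and clauses have a common solution.

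There are at most $c'n$ elements and families, where $c'\ge1$ depends only on $c$ and $\eps$. The union of each family has $O(n^{3\eta})$ elements. Let $\eta_1<1$ be the constant of Theorem~\ref{thm:cover} for $\eps/(3c')$, and put $\eta=\eta_1/4$. Then each exact cover instance is built and solved in time $O(2^{\eps n/3})$. The total time is $2^{2\eps n/3+o(n)}$. \qed

\end{document}
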